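\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Split a digraph in two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-kernel of a digraph is an independent set from which every vertex can be reached by a directed path of length at most two. Reversing the directions defines a quasi-sink. Chv\'atal and Lov\'asz showed that finite digraphs have quasi-kernels. Infinite ones need not, and Erd\H{o}s and Soukup conjectured that every digraph can be partitioned into a part with a quasi-kernel and a part with a quasi-sink. We prove this for all digraphs, of any cardinality, when the restriction on the length of the paths is dropped. If no induced directed path is longer than $\ell$, then paths of length at most $2\ell$ suffice. This yields the conjecture itself for quasi-transitive digraphs, and we also verify it for digraphs without an infinite independent set. With length two, the general conjecture remains open.
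\end{abstract}
\maketitle

\section{Introduction}

Let $D=(V,E)$ be a (possibly infinite) digraph and let $k\in\mathbb{N}\cup\{\infty\}$. A $k$-kernel of $D$ is an independent set from which every vertex can be reached by a directed path of length at most $k$. A $k$-sink is a $k$-kernel of the digraph obtained by reversing all edges. For $k=2$ these sets are called quasi-kernels and quasi-sinks. Chv\'atal and Lov\'asz \cite{CL} proved that every finite digraph has a quasi-kernel. This fails badly for infinite digraphs: the tournament $(\mathbb{Z},<)$ has neither an $\infty$-kernel nor an $\infty$-sink. However, its positive half has a quasi-kernel and the rest has a quasi-sink.

Call a partition $(V_0,V_1)$ of $V$ a \emph{$k$-splitting} if $D[V_0]$ has a $k$-kernel and $D[V_1]$ has a $k$-sink. Either part may be empty. P.\,L.~Erd\H{o}s and Soukup proposed the following infinite form of the Chv\'atal--Lov\'asz theorem.

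\begin{conjecture}[{\cite[Conjecture 1.2]{ES}}]\label{conj}
Every digraph has a $2$-splitting.
\end{conjecture}

\noindent They proved it for digraphs with finite in-degrees or finite chromatic number, for digraphs whose undirected complement is locally finite or contains no $K_n$ for some $n\in\mathbb{N}$, and for certain recursively generated digraphs. The survey \cite{survey} lists it as open even for countable digraphs. For arbitrary digraphs, the following was obtained jointly with Hajnal.

\begin{theorem}[Erd\H{o}s, Hajnal and Soukup, see \cite{ES}]\label{thm: EHS}
Every digraph has disjoint independent sets $A$ and $B$ such that each vertex lies on a path of length at most two that starts in $A$ or ends in $B$.
\end{theorem}

\noindent Theorem~\ref{thm: EHS} does not give a partition, because a path starting in $A$ may meet a path ending in $B$. As far as we know, it has not been shown that every digraph has even an $\infty$-splitting. We prove this, and we bound the length of the paths in terms of the induced paths of the digraph.

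\begin{theorem}\label{thm: main}
Every digraph has an $\infty$-splitting. If a digraph has no induced directed path of length greater than a positive integer $\ell$, then it has a $2\ell$-splitting.
\end{theorem}

Thus every digraph is spanned by an out-branching and an in-branching that are vertex-disjoint and whose root sets are independent. The second statement applies, for example, to all orientations of cographs (with $\ell=2$) and of split graphs (with $\ell=3$).

A digraph is quasi-transitive if the ends of every directed path of length two are adjacent. This is the case $\ell=1$, so Conjecture~\ref{conj} holds for all quasi-transitive digraphs. The bound is then sharp, since the countable random tournament has no $1$-splitting. We also prove the conjecture for a second class, which contains both of the classes defined through the complement in \cite{ES}.

\begin{theorem}\label{thm: second}
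Every digraph without an infinite independent set has a $2$-splitting.
\end{theorem}

These results do not settle Conjecture~\ref{conj} in full. For a general digraph we obtain no finite bound on the length of the paths.

Theorem~\ref{thm: second} comes from a small modification of the proof of \cite[Theorem~3.2]{ES}, and a finite number of reductions is enough for it. Theorem~\ref{thm: main} needs an infinite process. We cover the out-neighbours of a vertex of the sink by using the other part. This forces us to reach some new vertices from the kernel, which in turn creates demands on the sink, and so on. The main point is that each step can be arranged to leave only \emph{one} vertex to be dealt with, whatever the size of the digraph.

Three of our ingredients are borrowed. Choosing a second maximal independent set among the vertices missed by a first one is taken from \cite{ES}. Exploring a graph along induced paths goes back to Gy\'arf\'as \cite{Gy}. The final exhaustion follows the way kernels are assembled from semikernels by Neumann-Lara \cite{NL}.

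Section~\ref{sec: notation} fixes the notation, and Section~\ref{sec: prep} contains the lemmas, including the single step just described. Theorems~\ref{thm: main} and~\ref{thm: second} are proved in Sections~\ref{sec: main} and~\ref{sec: second}.

\section{Notation and terminology}\label{sec: notation}

We work in ZFC. Digraphs have no loops, but both $uv$ and $vu$ may be edges. If $uv$ is an edge, then $v$ is an \emph{out-neighbour} of $u$, $u$ is an \emph{in-neighbour} of $v$, and the two vertices are \emph{adjacent}. A \emph{neighbour} of a vertex set is a vertex adjacent to one of its elements. A set is \emph{independent} if no two of its elements are adjacent. The \emph{reverse} of a digraph is obtained by reversing all of its edges.

All paths are finite and directed, and a single vertex is a path of length $0$. A path \emph{inside} a vertex set $X$ has all its vertices in $X$. A path $v_0\dots v_m$ is \emph{induced} if $v_i$ and $v_j$ are non-adjacent whenever $|i-j|\geq 2$.

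From now on $\ell$ is a positive integer or $\infty$. We put $\infty\pm1=2\cdot\infty=\infty$, and every path has length at most $\infty$. A digraph is \emph{$\ell$-short} if all its induced paths have length at most $\ell$. Every digraph is $\infty$-short. Induced subdigraphs and the reverse of an $\ell$-short digraph are $\ell$-short.

For a vertex set $X$ of a digraph that is clear from the context, $\Out_k(X)$ is the set of vertices reachable from $X$ by a path of length at most $k$. Dually, $\In_k(X)$ is the set of vertices from which $X$ is reachable by such a path. Both sets include $X$. We write $\Out_k(v)$ and $\In_k(v)$ when $X=\{v\}$. By a $k$-kernel or a $k$-sink of a vertex set $X$ we mean one of the subdigraph induced by $X$.

A \emph{$k$-piece} of a digraph $D$ is a nonempty vertex set $Z$ that can be partitioned into a set with a $k$-kernel $A$ and a set with a $k$-sink $B$ in such a way that all neighbours of $A\cup B$ in $D$ lie in $Z$.

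\section{Preparations}\label{sec: prep}

Let an $\ell$-short digraph $H$ be fixed until the end of the proof of Lemma~\ref{lem: step}. A \emph{frame} at a vertex $t$ is a triple $(G,Q,K)$ of vertex sets such that $G$ is independent, $t\in G\subseteq Q$, $K\cap Q=\emptyset$, and the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every vertex of $Q\cup K$ is the last vertex of an induced path that starts at $t$ and has all its other vertices in $Q$.
\item\label{F2} From every vertex of $Q$ there is a path to $G$ inside $Q$ of length at most $\ell-1$.
\item\label{F3} Every out-neighbour of a vertex of $Q\cup K$ lies in $\In_1(Q)\cup K$.
\end{enumerate}
The paths in \ref{F1} have length at most $\ell$, because $H$ is $\ell$-short.

\begin{lemma}\label{lem: frame}
There is a frame at every vertex $t$.
\end{lemma}

\begin{proof}
Let $W$ be the set of last vertices of the induced paths that start at $t$. By Zorn's lemma there is a maximal independent subset $G$ of $W$ containing $t$. For each $g\in G$ choose an induced path $P_g$ from $t$ to $g$. Define
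\[
Q:=\bigcup_{g\in G}V(P_g)\qquad\text{and}\qquad K:=\Out_1(Q)\setminus\In_1(Q).
\]
A vertex of $P_g$ other than $t$ reaches $g$ along $P_g$ in at most $\ell-1$ steps, and $t$ itself lies in $G$. This proves \ref{F2}.

Initial segments of the paths $P_g$ witness \ref{F1} for the vertices of $Q$. Let $v\in K$. Then $v$ has an in-neighbour on some $P_g$. Let $p$ be the first such vertex of $P_g$. Since $v\notin\In_1(Q)$, the vertex $v$ is not on $P_g$ and has no out-neighbour on $P_g$. Hence the initial segment of $P_g$ up to $p$, followed by $v$, is an induced path. This proves \ref{F1}.

Suppose that \ref{F3} fails, so that some $v\in Q\cup K$ has an out-neighbour $u\notin\In_1(Q)\cup K$. By the definition of $K$, the vertex $u$ lies in neither $\In_1(Q)$ nor $\Out_1(Q)$. In other words, $u\notin Q$ and $u$ is adjacent to no vertex of $Q$. Therefore the path to $v$ given by \ref{F1} remains an induced path when $u$ is appended to it, and so $u\in W$. But then $G\cup\{u\}$ is an independent subset of $W$ that is larger than $G$, a contradiction.
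\end{proof}

\begin{corollary}\label{cor: closed}
Let $(G,Q,K)$ be a frame and suppose that $K\subseteq\In_j(Q)$, where $1\leq j\leq\infty$. Then $G$ is a $(j+\ell-1)$-sink of $\In_j(Q)$, and all neighbours of $G$ lie in $\In_j(Q)$.
\end{corollary}

\begin{proof}
A path of length at most $j$ that ends in $Q$ lies inside $\In_j(Q)$. Together with \ref{F2} this gives the first statement. The in-neighbours of $G$ lie in $\In_1(Q)$, and its out-neighbours lie in $\In_1(Q)\cup K$ by \ref{F3}.
\end{proof}

The next lemma is the single step of our construction. In its second case, the vertex $s$ is the only one that remains to be dealt with.

\begin{lemma}\label{lem: step}
For every vertex $t$ of $H$, at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item\label{item: stop} There is a set $Y\ni t$ with a $2\ell$-sink $B$ such that all neighbours of $B$ lie in $Y$, and there is a path from $t$ to $B$ inside $Y$ of length at most $\ell$.
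\item\label{item: go} There are disjoint sets $X$ and $Y$ with $t\in Y$, and vertices $s\in X$ and $y\in Y$, such that $\{s\}$ is an $\ell$-kernel of $X$, $\{y\}$ is an $\ell$-sink of $Y$, and all neighbours of $y$ lie in $X\cup Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(G,Q,K)$ be a frame at $t$. If $K\subseteq\In_{\ell+1}(Q)$, then \ref{item: stop} holds with $Y:=\In_{\ell+1}(Q)$ and $B:=G$, by Corollary~\ref{cor: closed} and because $t\in G$.

So we may pick $s\in K\setminus\In_{\ell+1}(Q)$. No vertex of $\Out_\ell(s)$ lies in $\In_1(Q)$. Applying \ref{F3} repeatedly along the paths that start at $s$, we obtain $\Out_\ell(s)\subseteq K$. Let $(G',Q',K')$ be a frame at $s$. By \ref{F1} for this frame,
\begin{equation}\label{eq: inside}
Q'\cup K'\subseteq\Out_\ell(s)\subseteq K.
\end{equation}

Suppose first that $K'\subseteq\In_2(Q')$. By Corollary~\ref{cor: closed}, the set $G'$ is an $(\ell+1)$-sink of $\In_2(Q')$, and all its neighbours lie in $\In_2(Q')$. Since $s\in K$, there is a path $P$ from $t$ to $s$ of length at most $\ell$. As $s\in G'$ and $\ell+1\leq 2\ell$, case \ref{item: stop} holds with $Y:=\In_2(Q')\cup V(P)$ and $B:=G'$.

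Otherwise pick $y\in K'\setminus\In_2(Q')$, and let $N$ be the set of its out-neighbours. Then $N$ is disjoint from $\In_1(Q')$, so $N\subseteq K'$ by \ref{F3}. Put
\[
X:=Q'\cup N.
\]
We have $y\notin X$, since $K'\cap Q'=\emptyset$ and $H$ has no loops. By \ref{F1} for the frame at $s$, every vertex of $X$ is the last vertex of a path of length at most $\ell$ that starts at $s$ and has all its other vertices in $Q'$. Hence $\{s\}$ is an $\ell$-kernel of $X$.

By \eqref{eq: inside} we have $X\cup\{y\}\subseteq K$. Property \ref{F1} for the frame at $t$ gives a path $P$ from $t$ to $y$ of length at most $\ell$ whose other vertices lie in $Q$. Since $Q\cap K=\emptyset$, this path avoids $X$. Put
\[
Y:=V(P)\cup\bigl(\In_1(y)\setminus X\bigr).
\]
Then $Y$ contains $t$, is disjoint from $X$, and has $\{y\}$ as an $\ell$-sink. The out-neighbours of $y$ lie in $X$ and its in-neighbours lie in $X\cup Y$. Thus \ref{item: go} holds.
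\end{proof}

For Theorem~\ref{thm: second} we need the reduction behind the stepping-up theorem of Erd\H{o}s and Soukup \cite[Theorem~2.5]{ES}. We include the short proof.

\begin{lemma}\label{lem: reduction}
Let $S$ and $T$ be disjoint independent sets in a digraph $D=(V,E)$, and let $U:=V\setminus(\Out_1(S)\cup\In_1(T))$. If $D[U]$ has a $2$-splitting, then so does $D$.
\end{lemma}

\begin{proof}
Let $(U_0,U_1)$ be a $2$-splitting of $D[U]$, where $A_0$ is a $2$-kernel of $U_0$ and $B_0$ is a $2$-sink of $U_1$. Put $V_0:=U_0\cup(\Out_1(S)\setminus T)$ and $V_1:=V\setminus V_0$. Then $S\subseteq V_0$ and $U_1\cup T\subseteq V_1\subseteq U_1\cup\In_1(T)$. Define
\[
A:=A_0\cup(S\setminus\Out_1(A_0))\qquad\text{and}\qquad B:=B_0\cup(T\setminus\In_1(B_0)).
\]
No edge goes from $S$ to $U$ or from $U$ to $T$, so $A$ and $B$ are independent. Each vertex of $S$ lies in $A$ or has an in-neighbour in $A_0$. Hence $A$ is a $2$-kernel of $V_0$. Dually, $B$ is a $2$-sink of $V_1$.
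\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

We show that every $\ell$-short digraph has a $2\ell$-splitting. The case $\ell=\infty$ is the first statement of the theorem, and the finite values of $\ell$ give the second.

\begin{lemma}\label{lem: piece}
Every nonempty $\ell$-short digraph $D$ has a $2\ell$-piece.
\end{lemma}

\begin{proof}
Let $H_0:=D$ and let $t_0$ be any vertex. Suppose that an induced subdigraph $H_n$ of $D$ and a vertex $t_n$ of $H_n$ have been defined. We apply Lemma~\ref{lem: step} to the vertex $t_n$, in $H_n$ if $n$ is even and in the reverse of $H_n$ if $n$ is odd.

If \ref{item: stop} holds, then we put $Y_n:=Y$, $B_n:=B$ and $X_n:=\emptyset$, and the recursion stops. Otherwise \ref{item: go} holds. We then put $X_n:=X$, $Y_n:=Y$, $B_n:=\{y\}$ and $t_{n+1}:=s$, and we obtain $H_{n+1}$ from $H_n$ by deleting all vertices of $X_n\cup Y_n$ except $t_{n+1}$. In both cases,
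\begin{equation}\label{eq: neighbours}
\text{every neighbour of $B_n$ in $H_n$ lies in $X_n\cup Y_n$.}
\end{equation}

Below, the indices range over the steps that were carried out. The only vertex of $X_n\cup Y_n$ in $H_{n+1}$ is $t_{n+1}\in X_n$. It belongs to $Y_{n+1}$, so it is not in $X_{n+1}$ and it is deleted when $H_{n+2}$ is formed. Consequently,
\begin{equation}\label{eq: gone}
V(H_m)\cap(X_n\cup Y_n)=\emptyset\qquad\text{whenever } m\geq n+2,
\end{equation}
and the sets
\[
Z_0:=Y_0\qquad\text{and}\qquad Z_n:=X_{n-1}\cup Y_n\quad(n\geq1)
\]
are pairwise disjoint. Their union $Z$ is nonempty. It includes every $X_n\cup Y_n$, since $X_n=\emptyset$ if the recursion stops at step $n$.

We claim that, in $D$, the set $B_n$ is a $2\ell$-sink of $Z_n$ for even $n$ and a $2\ell$-kernel of $Z_n$ for odd $n$. Let $n$ be even. In both cases of Lemma~\ref{lem: step}, the set $B_n$ is a $2\ell$-sink of $Y_n$, and $t_n$ reaches $B_n$ inside $Y_n$ in at most $\ell$ steps. If $n>0$, then step $n-1$ was carried out in a reversed digraph. So in $D$ every vertex of $X_{n-1}$ reaches $t_n$ inside $X_{n-1}$ in at most $\ell$ steps, and hence reaches $B_n$ inside $Z_n$ in at most $2\ell$ steps. The argument for odd $n$ is the same with all directions reversed.

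By \eqref{eq: neighbours} and \eqref{eq: gone}, there is no edge between $B_n$ and $B_m$ when $m\geq n+2$. Therefore the sets
\[
A:=\bigcup_{n\text{ odd}}B_n\qquad\text{and}\qquad B:=\bigcup_{n\text{ even}}B_n
\]
are independent. By the claim, $A$ is a $2\ell$-kernel of $\bigcup_{n\text{ odd}}Z_n$ and $B$ is a $2\ell$-sink of $\bigcup_{n\text{ even}}Z_n$.

Finally, let $v$ be a neighbour of some $B_n$ in $D$. If $v$ is a vertex of $H_n$, then $v\in Z$ by \eqref{eq: neighbours}. If it is not, then it was deleted at an earlier step, and again $v\in Z$. Thus $Z$ is a $2\ell$-piece of $D$.
\end{proof}

Now let $D=(V,E)$ be $\ell$-short. We partition $V$ into pieces by transfinite recursion. Suppose that $Z^\beta$ has been defined for all ordinals $\beta<\alpha$, and let $D_\alpha$ be the subdigraph induced by $V\setminus\bigcup_{\beta<\alpha}Z^\beta$. If $D_\alpha$ is empty, we stop. Otherwise Lemma~\ref{lem: piece} gives a $2\ell$-piece $Z^\alpha$ of $D_\alpha$. Let it be witnessed by the partition $(V_0^\alpha,V_1^\alpha)$, a $2\ell$-kernel $A^\alpha$ of $V_0^\alpha$ and a $2\ell$-sink $B^\alpha$ of $V_1^\alpha$. Pieces are nonempty, so the recursion stops at some ordinal.

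If $\alpha<\gamma$, then $Z^\gamma\subseteq V(D_\alpha)\setminus Z^\alpha$. By the definition of a piece, $Z^\gamma$ contains no neighbour of $A^\alpha\cup B^\alpha$. Hence $\bigcup_\alpha A^\alpha$ and $\bigcup_\alpha B^\alpha$ are independent. The first is a $2\ell$-kernel of $V_0:=\bigcup_\alpha V_0^\alpha$, and the second is a $2\ell$-sink of $V_1:=\bigcup_\alpha V_1^\alpha$. So $(V_0,V_1)$ is a $2\ell$-splitting of $D$. \qed

\section{Proof of Theorem~\ref{thm: second}}\label{sec: second}

Assume that $D$ has no $2$-splitting. We find an infinite independent set in $D$.

Let $D_0:=D$, and suppose that $D_n$ is an induced subdigraph of $D$ with no $2$-splitting. The operators $\In$ and $\Out$ now refer to $D_n$. Let $T$ be a maximal independent set in $D_n$. It is not a $2$-kernel of $D_n$, since otherwise $(V(D_n),\emptyset)$ would be a $2$-splitting. Pick a vertex $x_n\notin\Out_2(T)$.

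No in-neighbour of $x_n$ lies in $\Out_1(T)$. By the maximality of $T$, every in-neighbour of $x_n$ therefore lies in $\In_1(T)$. Let $D_{n+1}$ be obtained from $D_n$ by deleting $\Out_1(x_n)\cup\In_1(T)$. Then $D_{n+1}$ contains neither $x_n$ nor any vertex adjacent to $x_n$. By Lemma~\ref{lem: reduction}, applied with $S=\{x_n\}$, it has no $2$-splitting, so the recursion continues.

The set $\{x_n:n\in\mathbb{N}\}$ is infinite and independent. \qed

\end{document}
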